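\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bbZ{\mathbb Z}
\def\bbR{\mathbb R}
\def\bbT{\mathbb T}
\def\bbE{\mathbb E}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\Lam{\Lambda}
\def\Gam{\Gamma}
\def\eps{\varepsilon}
\def\rd{{\rm d}}

\begin{document}

\title{A first-order Kosterlitz--Thouless transition\\ in a nonlinear XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the XY model with nearest-neighbor energy
$-\cos^{2p}\frac12(\theta_x-\theta_y)$. For large $p$ we prove that on $\bbZ^2$ it passes from
exponential to power-law decay of correlations at a first-order transition, as predicted by Domany,
Schick and Swendsen. The correlation length stays bounded up to the transition, and the exponent of
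the power law at the transition tends to $0$ as $p\to\infty$. On $\bbZ^d$, $d\geq3$, the
magnetization jumps from $0$ to nearly $1$.
\end{abstract}

\section{Introduction}

{\bf 1.1. Preliminaries.} The nonlinear XY model was proposed by Domany, Schick and Swendsen in
\cite{DSS}. A site $x\in\bbZ^d$ carries an angle $\theta_x\in\bbT=\bbR/2\pi\bbZ$, and the formal
Hamiltonian is
\beq -\sum_e V(\theta_e),\qquad V(t)=\Big(\frac{1+\cos t}{2}\Big)^p. \label{1.1}\eeq
Here $e=(x,y)$ runs over the nearest-neighbor edges, each with a fixed orientation,
$\theta_e=\theta_x-\theta_y$, and $p$ is a positive integer.

For $p=1$ this is the ordinary XY model. In $d=2$ it has the Berezinskii--Kosterlitz--Thouless (BKT)
transition \cite{Be,KT} between exponential and power-law decay of correlations. The existence of the
transition was proved in \cite{FS}; see also \cite{AHPS,EL}. According to the BKT theory, the
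correlation length diverges at the transition, and the critical two-point function decays with the
universal exponent $1/4$. Proofs for $p=1$ are given in the recent preprints \cite{O1,O2}.

On the basis of simulations and an analogy with the Potts model, a different picture was predicted in
\cite{DSS} for large $p$ (see also \cite{BGH}): the massive phase should turn into the power-law
phase at a {\it first-order} transition. Van Enter and Shlosman \cite{ES1,ES2} proved that the
energy does have a jump, for all $d\geq2$. A model with an additional antiferromagnetic well was
treated in \cite{MN}. The proofs use reflection positivity in the manner of \cite{KS}. As stressed in
\cite{ES1}, this argument does not determine how correlations decay in the low-temperature phase. In
particular, it leaves open whether the jump is the BKT transition, or separates two massive phases
and is followed by a usual BKT transition at a lower temperature.

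In this paper we show that, for large $p$, the two transitions coincide. More precisely, as soon as
the inverse temperature $\beta$ passes the point of the jump, the two-point function is bounded from
below by that of an ordinary XY model with a large coupling constant, up to a factor close to $1$.
This holds for all $d\geq2$; see Theorems 1.1 and 1.2.

Let us compare this with the known lower bounds. By Ginibre's inequality one may discard all
harmonics of $V$ except the first, whose coefficient has order $p^{-1/2}$. This gives a power law for
$\beta\geq C\sqrt p$, whereas the jump occurs at $\beta$ of order $\log p$. Dario and Garban
\cite{DG} used an inequality of Wells \cite{W} to show that the BKT phase survives an independent
dilution of edges. In \cite{DEG} this was extended to mixtures of Villain weights at low enough
temperatures. Near the jump, however, the disordered phase is almost stable, and a disordered droplet
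is penalized essentially by its surface. A comparison with independent dilution would require a
penalty proportional to the volume. We compare the droplets with independent {\it surfaces} instead,
and extend the argument of \cite{DG} to such surfaces.
\bigskip

{\bf 1.2. Gibbs measures. Statement of the results.} Integrals over $\bbT$ refer to the Haar
probability measure, and $|\cdot|$ on $\bbZ^d$ is the maximum norm. For a finite set
$\Lam\subset\bbZ^d$ and $\beta>0$, the {\it free} distribution $\mu^0_{\Lam,\beta}$ on $\bbT^\Lam$
has density proportional to $\exp\big(\beta\sum_{e\subset\Lam}V(\theta_e)\big)$. In the {\it wired}
distribution $\mu^1_{\Lam,\beta}$ the sum is over all edges meeting $\Lam$, and $\theta_x=0$ for
$x\notin\Lam$.

Denote by $\cP$ the class of functions of finitely many angles of the form
\beq \Phi(\theta)=\sum_{m}a_m\cos\Big(\sum_xm_x\theta_x\Big),\qquad m_x\in\bbZ,\quad a_m\geq0,\quad
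\sum_m a_m<\infty. \label{1.2}\eeq
This class contains $V(\theta_e)$. It is closed under sums, products, the map
$\Phi\mapsto e^\Phi-1$, and integration over some of the angles. Ginibre's inequality (Theorem 6.1)
has the following standard consequences for $\Phi\in\cP$. The expectation
$\mu^0_{\Lam,\beta}(\Phi)$ increases with $\Lam$, the expectation $\mu^1_{\Lam,\beta}(\Phi)$
decreases with $\Lam$, and both increase with $\beta$. The limits $\mu^0_\beta$ and $\mu^1_\beta$ as
$\Lam\nearrow\bbZ^d$ are shift-invariant Gibbs measures, with
$\mu^0_\beta(\Phi)\leq\mu^1_\beta(\Phi)$. As functions of $\beta$,
\beq \mu^0_\beta(\Phi)\hbox{ is left-continuous},\qquad \mu^1_\beta(\Phi)\hbox{ is right-continuous}.
\label{1.3}\eeq

For a Gibbs measure $\mu$ set $G_\mu(x,y)=\mu\big(\cos(\theta_x-\theta_y)\big)$. Let $g_J(x,y)$ be
the same quantity in the free infinite-volume state of the ordinary XY model, with edge weight
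$e^{J\cos\theta_e}$.
\bigskip

{\bf Theorem 1.1.} {\sl Let $d\geq2$. There exist positive constants $c$, $C$, $p_0$, depending
only on $d$, such that for every $p\geq p_0$ there is a value $\beta_c$, with
\beq \Big|\beta_c-\frac{\log p}{2d}\Big|\leq C\log\log p, \label{1.4}\eeq
for which the following assertions hold.

{\rm (I)} Let $\mu$ be any Gibbs measure at $\beta<\beta_c$, or let $\mu=\mu^0_{\beta_c}$. Then
\beq |G_\mu(x,y)|\leq p^{-c|x-y|}\qquad\forall\;x,y\in\bbZ^d. \label{1.5}\eeq
For $\beta<\beta_c$ the shift-invariant Gibbs measure is unique.

{\rm (II)} Let $\mu=\mu^0_\beta$ with $\beta>\beta_c$, or $\mu=\mu^1_\beta$ with
$\beta\geq\beta_c$. Then, with $J=c\log p$,
\beq G_\mu(x,y)\geq(1-p^{-c})\,g_J(x,y)\qquad\forall\;x,y\in\bbZ^d. \label{1.6}\eeq

{\rm (III)} The energy jumps at $\beta_c$: for every edge $e$,
\beq \mu^0_{\beta_c}\big(V(\theta_e)\big)\leq p^{-c},\qquad
\mu^1_{\beta_c}\big(V(\theta_e)\big)\geq1-C\,\frac{\log\log p}{\log p}. \label{1.7}\eeq}

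{\bf Theorem 1.2.} {\sl Let $p$ be large enough and $\beta_c$ be as in Theorem 1.1.

{\rm (I)} Let $d=2$. There are positive numbers $c_p$, $\eta_p$, with $\eta_p\to0$ as $p\to\infty$,
such that
\beq G_\mu(x,y)\geq c_p\,(1+|x-y|)^{-\eta_p} \label{1.8}\eeq
for all measures $\mu$ listed in Theorem {\rm 1.1(II)}, including $\mu^1_{\beta_c}$. The mass
\beq \liminf_{|x|\to\infty}\Big(-\frac1{|x|}\log G_{\mu^0_\beta}(0,x)\Big) \label{1.9}\eeq
is at least $c\log p$ for $\beta\leq\beta_c$ and equals $0$ for $\beta>\beta_c$.

{\rm (II)} Let $d\geq3$. The magnetization $\mu^1_\beta(\cos\theta_0)$ vanishes for $\beta<\beta_c$.
Its value at $\beta=\beta_c$ tends to $1$ as $p\to\infty$.}
\bigskip

{\bf Remark 1.1.} The main assertion is Theorem 1.1(II). Assertion (III) is in essence the theorem
of \cite{ES1}, and (I) comes from the same circle of ideas. We prove them too, since it matters that
all three refer to the same $\beta_c$. $\qquad\blacktriangle$
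\bigskip

{\bf Remark 1.2.} In $d=2$ a power-law upper bound holds at every temperature \cite{Sh}. Thus
$\mu^1_{\beta_c}$ is a power-law phase which coexists with a massive one, and \eqref{1.8} rules out
the exponent $1/4$ for it. We do not claim that $\eta_p$ is sharp: the harmonic approximation
suggests an exponent of order $1/(\beta p)$. Nor do we estimate $p_0$; the simulations in \cite{DSS}
show the effect at $p\approx50$. $\qquad\blacktriangle$
\bigskip

Assertions (I) and (III) of Theorem 1.1 are proved in Section 3, after preparations in Section 2.
The proof of assertion (II) occupies Sections 4 and 5, and Theorem 1.2 is deduced in sub-Section 5.4.
The main results taken from the literature are stated in Section 6. From now on $c$ and $C$ are
positive constants which depend only on $d$ and may change from line to line, $p$ is large in terms
of $d$, and
\beq L=\log p,\qquad \eps=p^{-1/(d2^{d+2})}. \label{1.10}\eeq

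\section{Open edges and contours}

In this section we attach a percolation configuration to the model and show that it consists of
finite islands in a sea which is either open or closed. Throughout the section $0<\beta\leq L$.
\bigskip

{\bf 2.1. The edge variables.} Following \cite{EdS}, write $e^{\beta V}=1+f$. Then $f\geq0$,
$f(\theta_e)\in\cP$, and
\beq f\leq e^\beta V,\qquad \int V=4^{-p}\binom{2p}{p}\leq p^{-1/2},\qquad
V(t)\geq1-\frac{pt^2}4,\qquad |V'|\leq\sqrt p. \label{2.1}\eeq
Given the angles, declare the edges {\it open} ($\omega_e=1$) independently, with probabilities
$1-e^{-\beta V(\theta_e)}$, and {\it closed} ($\omega_e=0$) otherwise. The joint law of
$(\theta,\omega)$ is denoted by the same letter as the law of $\theta$. In a finite volume its
density is proportional to $\prod_{e\;{\rm open}}f(\theta_e)$. For $1\leq\beta\leq L$ we have
\beq \tfrac12V\leq1-e^{-\beta V}\leq LV. \label{2.2}\eeq

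{\bf Definition 2.1.} A {\it cube} is a set $x+\{0,1\}^d$, $x\in\bbZ^d$, together with its edges. A
cube is {\it open} if all its edges are open, {\it closed} if all are closed, and {\it mixed}
otherwise. An open cube is {\it $\kappa$-soft} if $V(\theta_e)\leq1-\kappa$ for one of its edges.
$\qquad\blacktriangle$
\bigskip

Let $Z_N$ be the partition function on the torus $(\bbZ/N\bbZ)^d$, and let
$P(\beta)=\lim N^{-d}\log Z_N$ be the pressure. If $|\theta_x|\leq(Lp)^{-1/2}$ for all $x$ then
$\beta V(\theta_e)\geq\beta-1$ for all $e$. Therefore
\beq Z_N^{1/N^d}\geq\max\big[1,\;c\,e^{d\beta}(Lp)^{-1/2}\big]. \label{2.3}\eeq

{\bf Lemma 2.1.} {\sl Let $\mu$ be a shift-invariant Gibbs measure. For any finite set $\cQ$ of
cubes and any cube $Q$,
\beq \mu(\hbox{all cubes in $\cQ$ are mixed})\leq\eps^{|\cQ|}, \label{2.4}\eeq
\beq \mu(Q\hbox{ is open})\leq2e^{d\beta}p^{-1/2}, \label{2.5}\eeq
\beq \mu(Q\hbox{ is $\kappa$-soft})\leq CL^{1/2}\big(Le^{-\kappa\beta}\big)^{2^{1-d}}.
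\label{2.6}\eeq}

{\bf Proof of Lemma 2.1.} We first work on a torus with $N$ even and $p^{1/(2N)}\leq2$. Given all
variables in a pair of opposite coordinate hyperplanes through sites, the two halves of the torus are
independent and their laws are mirror images. So the joint law is reflection positive, and Theorem
6.2 applies. We estimate the quantities $\zeta_N$ defined there.

Prescribe the set $O$ of open edges in a cube. Let $a$ be the proportion of the edges of the cube
that lie in $O$, and $b$ the proportion of its vertices that meet no edge of $O$. Reflecting this
pattern over the torus gives $daN^d$ open edges and $bN^d$ isolated sites. Every open edge lies on a
fully open line of $N$ sites. Hence a spanning forest of the open graph has at least $(1-b-1/N)N^d$
edges. Use $f\leq e^\beta V$ on the forest and $f\leq e^\beta$ on the other open edges, and integrate.
The maximum in \eqref{2.3} is at least the $a$-th power of its second entry, so
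\beq \zeta_N(O)\leq\frac{2e^{da\beta}p^{-(1-b)/2}}{Z_N^{1/N^d}}\leq CL^{1/2}p^{-(1-a-b)/2}.
\label{2.7}\eeq
In a mixed pattern some vertex meets both an open and a closed edge. Summing the degrees of the
vertices gives $a\leq1-b-1/(d2^d)$. By subadditivity, $\zeta_N(\hbox{mixed})\leq\eps$.

For the open pattern $a=1$ and $b=0$, and the first inequality in \eqref{2.7} bounds $\zeta_N$ by the
right side of \eqref{2.5}. Suppose that in addition $V(\theta_e)\leq1-\kappa$ on a specified edge. On
each of its $2^{1-d}N^d$ images we have $f\leq\beta Ve^{\beta V}\leq Le^{-\kappa\beta}\,e^\beta V$.
This bounds $\zeta_N(\hbox{$\kappa$-soft})$ by the right side of \eqref{2.6}.

It remains to pass from the torus to $\mu$; cf.\ \cite{BK}. Take one of these three
reflection-symmetric properties of a cube, and let $\zeta$ be the bound just obtained for it. Place
$m$ disjoint translates of $\cQ$ in the box $\{0,\ldots,N-1\}^d$, with $m/N^d$ bounded away from $0$.
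Let $Y$ count the translates in which every cube has the property. Expand $(1+t)^Y$, $t>0$, over
subsets of the translates. By Theorem 6.2, its expectation on the torus is at most
$(1+t\zeta^{|\cQ|})^m$. The law of the configuration in the box under $\mu$ has density at most
$e^{C\beta N^{d-1}}$ with respect to its law on the torus. By Jensen's inequality,
$$\mu(Y)\log(1+t)\leq C\beta N^{d-1}+mt\zeta^{|\cQ|}.$$
By shift-invariance, $\mu(Y)/m$ is the probability to be estimated. Let $N\to\infty$ and then
$t\to0$. $\qquad\blacksquare$
\bigskip

{\bf 2.2. Hulls and their boundaries.} Two cubes are {\it neighbors} if they share a
$(d-1)$-dimensional face, and they {\it touch} if they share a vertex. These two relations define
{\it connected} and {\it $*$-connected} sets of cubes, respectively.
\bigskip

{\bf Definition 2.2.} The {\it hull} $\overline A$ of a finite non-empty $*$-connected set $A$ of
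cubes is the union of $A$ and all finite connected components of its complement. Let $\cD$ be the
family of all hulls. For $D\in\cD$, the {\it contour} $I(D)$ consists of the cubes in $D$ with a
neighbor outside $D$. The {\it shell} $S(D)$ consists of the cubes outside $D$ that touch $D$. We
write $\ell(D)=|I(D)|$, and $U(D)$ for the set of vertices of the cubes in $D$.
$\qquad\blacktriangle$
\bigskip

Clearly $I(\overline A)\subseteq A$. Every cube in $S(D)$ touches a cube in $I(D)$, so
$|S(D)|\leq3^d\ell(D)$. The shell is connected; see \cite[Theorem 3]{T}. Since it surrounds $D$, the
diameter of $U(D)$ is at most $C\ell(D)$. Moreover, $D$ is a $*$-component of the complement of
$S(D)$. The usual count of connected sets now gives, for any site $x$,
\beq \big|\{D\in\cD:\;x\in U(D),\;\ell(D)=n\}\big|\leq C^n. \label{2.8}\eeq

{\bf Definition 2.3.} An {\it island} is the hull of a finite $*$-component of mixed cubes. The
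{\it sea} is the set of cubes lying in no island. $\qquad\blacktriangle$
\bigskip

{\bf Lemma 2.2.} {\sl Let $\mu$ be a shift-invariant Gibbs measure. A given cube lies in the sea with
probability at least $1-C\eps$. Almost surely, every $*$-connected set of cubes disjoint from the sea
lies in a single island, and the cubes of the sea are either all open or all closed.}
\bigskip

{\bf Proof of Lemma 2.2.} By \eqref{2.4} and a count of paths, all $*$-components of mixed cubes are
almost surely finite. Also by \eqref{2.4},
\beq \mu(D\hbox{ is an island})\leq\eps^{\ell(D)}. \label{2.9}\eeq
With \eqref{2.8} this gives the first claim. It also shows that each cube lies in finitely many
islands, so each island lies in a maximal one.

Let $A$ and $A'$ be different $*$-components of mixed cubes. The cubes that belong to or touch $A$
form a connected set, which contains $S(\overline A)$ and misses $A'$. If $S(\overline A)$ meets
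$\overline{A'}$, this whole set lies in $\overline{A'}$, and then
$\overline A\subsetneq\overline{A'}$. So the shell of a maximal island lies in the sea, which gives
the second claim. A path between two cubes of the sea can be rerouted through the shells of the
maximal islands that it meets. Thus the sea is connected. It contains no mixed cube, and an open cube
is never a neighbor of a closed one. This gives the last claim. $\qquad\blacksquare$

\section{The transition point and the disordered phase}

Here we define $\beta_c$ and prove the assertions of Theorem 1.1 that need only the estimates of
Section 2.
\bigskip

{\bf 3.1. The definition of $\beta_c$.} A shift-invariant Gibbs measure at $\beta\leq L$ is called
{\it ordered} if its sea is almost surely open, and {\it disordered} if its sea is almost surely
closed.
\bigskip

{\bf Lemma 3.1.} {\sl There is $\beta_c$ satisfying \eqref{1.4} such that all shift-invariant Gibbs
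measures are disordered for $\beta<\beta_c$ and ordered for $\beta_c<\beta\leq L$.}
\bigskip

{\bf Proof of Lemma 3.1.} We use two general facts from \cite[Chapters 14--16]{Ge}. First, a
shift-invariant Gibbs measure $\mu$ is a mixture of ergodic ones. Second, let $u(\mu)$ be the sum of
$\mu(V(\theta_e))$ over $d$ edges, one in each direction. Then $u(\mu)$ is a subgradient of the convex
function $P$ at $\beta$. In particular, $u(\mu)\leq u(\mu')$ if $\mu'$ corresponds to a larger
$\beta$.

If the law of $\theta$ is ergodic then so is the law of $(\theta,\omega)$, because it is a factor of
the product of $\theta$ and an independent i.i.d.\ field. By Lemma 2.2 such a measure is ordered or
disordered. For an ordered measure, \eqref{2.5} gives $\beta\geq L/(2d)-1>1$. For
$1\leq\beta\leq L$, Lemma 2.2 and \eqref{2.2} give
\beq \mu(V(\theta_e))\leq C\eps\;\hbox{ if $\mu$ is disordered},\qquad
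\mu(V(\theta_e))\geq\frac1{2L}\;\hbox{ if $\mu$ is ordered}. \label{3.1}\eeq
Since $C\eps<1/(2L)$, an ordered measure at $\beta$ excludes disordered measures at all points of
$(\beta,L]$.

Let $\beta_c$ be the infimum of the values $\beta\leq L$ admitting an ordered measure, and
$\beta_c=L$ if there are none. Only the upper bound in \eqref{1.4} remains to be checked. We have
$P(0)=0$ and $P'\leq d$, and by \eqref{3.1} $P'\leq C\eps$ on $(1,\beta_c)$. So $P(\beta_c)\leq C$.
Now \eqref{2.3} yields $d\beta_c\leq\frac12\log(Lp)+C$. In particular, $\beta_c<L$.
$\qquad\blacksquare$
\bigskip

{\bf 3.2. Proof of Assertions (I) and (III) of Theorem 1.1.} Let $\beta<\beta_c$ and let $\mu$ be a
shift-invariant Gibbs measure. The cubes containing the edges of an open cluster are not closed and
form a $*$-connected set. By Lemmas 2.2 and 3.1 they lie in one island. So all open clusters are
finite.

Take a box $\Lam$, and let $W$ be the set of its sites not joined to the complement of $\Lam$ by an
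open path. The event $W=W_0$ is determined by the edges not contained in $W_0$, and it forces all
edges leaving $W_0$ to be closed. A closed edge has weight $1$. Therefore, given this event, the
angles in $W_0$ have the law $\mu^0_{W_0,\beta}$. Almost surely $W\nearrow\bbZ^d$ as
$\Lam\nearrow\bbZ^d$. Hence $\mu=\mu^0_\beta$, which proves the uniqueness.

Rotating all angles in a finite open cluster preserves the joint law. So $G_\mu(x,y)$ is at most the
probability that $x$ and $y$ lie in one cluster. For $x\neq y$ this requires an island $D$ with
$x,y\in U(D)$. By \eqref{2.8} and \eqref{2.9},
$$G_\mu(x,y)\leq\sum_{n\geq|x-y|/C}(C\eps)^n\leq p^{-c|x-y|}.$$
This applies to $\mu^1_\beta$, and Theorem 6.1(ii) extends the bound to every Gibbs measure. It passes
to $\mu^0_{\beta_c}$ by \eqref{1.3}. This proves (I).

The first bound in \eqref{1.7} follows from \eqref{3.1} and \eqref{1.3}. Now let
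$\beta_c<\beta\leq L$, so that $\beta\geq L/(4d)$. Take $\kappa=C(\log L)/L$, with $C$ so large that
the right side of \eqref{2.6} is at most $1/L$. Since $\mu^1_\beta$ is ordered, it gives the event
$V(\theta_e)\leq1-\kappa$ probability at most $C\eps+1/L$. Thus
$\mu^1_\beta(V(\theta_e))\geq1-\kappa-2/L$. Let $\beta\searrow\beta_c$ and use \eqref{1.3}.
$\qquad\blacksquare$

\section{The ensemble of droplets}

In this section $\beta_c<\beta\leq L$ and $\mu=\mu^0_\beta$. We show that the defects of the ordered
phase are dominated by independent ones. A product bound such as \eqref{2.4} is not enough for this.
We need a Peierls bound conditional on the edges outside a defect, and these edges act on the defect
through the angles in its shell. It turns out that this action changes probabilities by at most a
power of $L$ per cube of the contour, which is negligible compared with $1/\eps$.
\bigskip

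{\bf 4.1. Droplets and open shells.}
\medskip

{\bf Definition 4.1.} A {\it droplet} is the hull of a finite $*$-component of non-open cubes. For
$D\in\cD$, let $E_D$ be the event that $D$ is a droplet, and $\cR_D$ the event that all cubes in
$S(D)$ are open. Let $F(D)$ be the set of edges $e$ such that all cubes containing $e$ belong to $D$.
$\qquad\blacktriangle$
\bigskip

Both events depend only on the edges of the cubes in $D\cup S(D)$, and $E_D\subseteq\cR_D$. The
event $\cR_D$ does not depend on the edges in $F(D)$. Since $\mu$ is ordered, Lemma 2.2 shows that
all $*$-components of non-open cubes are finite. Consequently, almost surely,
\beq \hbox{every closed edge has both ends in $U(D)$ for some droplet $D$.} \label{4.1}\eeq

Fix $D\in\cD$ and write $\ell=\ell(D)$, $F=F(D)$. Let $B$ and $R$ be the sets of vertices and edges
of the cubes in $S(D)$. The graph $(B,R)$ is connected, and $|B|,|R|\leq C\ell$. Every edge of a cube
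in $D$ lies in $F$ or in $R$. Put $W=U(D)\setminus B$. All cubes at a site of $W$ belong to $D$, so
all edges at such a site lie in $F$.

Choose a spanning tree $\cT$ of $(B,R)$ and a site $o\in B$. Set
\beq M=\lceil L\sqrt p\,\rceil,\qquad r=\frac{2\pi}M,\qquad
H(\theta)=\prod_{v\in B\setminus\{o\}}h(\theta_v-\theta_o), \label{4.2}\eeq
where $h(t)=\max(0,1-|t|/r)$ for $|t|\leq\pi$. The function $h$ is a multiple of the convolution
square of the indicator of $[-r/2,r/2]$. Hence $H\in\cP$, and also $0\leq H\leq1$. The next lemma
says that it is not too costly to align all angles in an open shell.
\bigskip

{\bf Lemma 4.1.} {\sl Let $\nu$ be a probability distribution on finitely many angles, including
those in $B$, with density proportional to $\Phi\prod_{e\in\cT}f(\theta_e)$, where $\Phi\in\cP$ and
$\Phi\geq0$. Then $\nu(H)\geq L^{-C\ell}$.}
\bigskip

{\bf Proof of Lemma 4.1.} Let $\bbT_M\subset\bbT$ be the subgroup generated by $r$. For
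$a\in\bbT_M^B$ with $a_o=0$ put $H_a(\theta)=H(\theta-a)$. The translates of $h$ by $\bbT_M$ add up
to $1$, so $\sum_aH_a=1$. Since $H$ and $\Phi$ have non-negative Fourier coefficients, Parseval's
identity gives
\beq \int H_a\Phi\leq\int H\Phi. \label{4.3}\eeq
On the support of $H_a$, each $\theta_e$, $e\in\cT$, is within distance $2r$ of the corresponding
difference $a_e$. Let $V^*(s)$ be the maximum of $V$ within distance $2r$ of $s$. As $V$ is even and
decreases on $[0,\pi]$,
$$\sum_{s\in\bbT_M}V^*(s)\leq5+M\int V\leq CL.$$
The map $a\mapsto(a_e)_{e\in\cT}$ is a bijection onto $\bbT_M^{\cT}$. Using $f\leq e^\beta V$ and
\eqref{4.3}, we obtain
\beq \int\Phi\prod_{e\in\cT}f(\theta_e)\leq\sum_a\prod_{e\in\cT}\big(e^\beta V^*(a_e)\big)\int H_a\Phi
\leq(CLe^\beta)^{|\cT|}\int H\Phi. \label{4.4}\eeq
On the support of $H$ we have $\beta V(\theta_e)\geq\beta-Lpr^2\geq\beta-1$ for $e\in\cT$, and so
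$f(\theta_e)\geq ce^\beta$. Thus
\beq \int H\Phi\prod_{e\in\cT}f(\theta_e)\geq(ce^\beta)^{|\cT|}\int H\Phi. \label{4.5}\eeq
Divide \eqref{4.5} by \eqref{4.4}. $\qquad\blacksquare$
\bigskip

{\bf 4.2. A conditional Peierls bound.} Set $\delta=\eps^{1/2}$.
\bigskip

{\bf Lemma 4.2.} {\sl Let $\cA$ be an event determined by finitely many variables $\omega_e$ with
$e\notin F(D)$. Then}
\beq \mu(E_D\cap\cA)\leq\delta^{\ell(D)}\mu(\cA). \label{4.6}\eeq

{\bf Proof of Lemma 4.2.} For $X\subseteq F$ consider the following function of the angles in $B$:
$$Z_X(\theta)=\int\prod_{e\in F\setminus X}e^{\beta V(\theta_e)}\prod_{v\in W}\rd\theta_v.$$
It belongs to $\cP$, so $Z_X(\theta)\leq Z_X(0)$. It is also invariant under a common rotation of its
arguments. At most $C\ell$ edges of $F$ meet $B$, and by \eqref{2.1} a change of $\theta_e$ by at
most $2r$ changes $\beta V(\theta_e)$ by at most $4\pi$. Therefore $Z_X(\theta)\geq e^{-C\ell}Z_X(0)$
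on the support of $H$. For every $\nu$ as in Lemma 4.1 we conclude that
\beq L^{-C\ell}Z_X(0)\leq\nu(Z_X)\leq Z_X(0). \label{4.7}\eeq

Let $K_X$ be the event that all edges in $X$ are closed. Consider $\mu^0_{\Lam,\beta}$ in a large box,
and condition on all $\omega_e$, $e\notin F$, with values for which $\cR_D$ holds. Let $\nu$ be the
distribution on $\bbT^{\Lam\setminus W}$ with density proportional to the product of $f(\theta_e)$
over the open edges $e\notin F$. It has the form required in Lemma 4.1. The conditional probability of
$K_X$ equals $\nu(Z_X)/\nu(Z_\varnothing)$. By \eqref{4.7}, it is within a factor $L^{C\ell}$ of
$Z_X(0)/Z_\varnothing(0)$, and this ratio does not depend on the condition. Hence each of these
conditional probabilities is at most $L^{C\ell}$ times their average,
$\mu^0_{\Lam,\beta}(K_X\,|\,\cR_D)$. Sum over the conditions in $\cA$ and let $\Lam\nearrow\bbZ^d$:
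\beq \mu(K_X\cap\cR_D\cap\cA)\leq L^{C\ell}\,\frac{\mu(K_X\cap\cR_D)}{\mu(\cR_D)}\,\mu(\cA).
\label{4.8}\eeq
Here the denominator is controlled by \eqref{2.2}, Theorem 6.1(i) and \eqref{3.1}:
\beq \mu(\cR_D)\geq\mu\Big(\prod_{e\in R}\tfrac12V(\theta_e)\Big)\geq
\prod_{e\in R}\tfrac12\mu\big(V(\theta_e)\big)\geq L^{-C\ell}. \label{4.9}\eeq

On $E_D$, each cube of $I(D)$ has a closed edge. This edge is not in $R$, so it is in $F$. Thus $E_D$
is covered by at most $C^\ell$ events $K_X\cap\cR_D$, where $X\subseteq F$ contains an edge of every
cube of $I(D)$. On such an event all cubes of $I(D)$ are mixed, since each of them also shares a face
with an open cube of the shell. By \eqref{2.4}, $\mu(K_X\cap\cR_D)\leq\eps^\ell$. Together with
\eqref{4.8} and \eqref{4.9} this yields $\mu(E_D\cap\cA)\leq(CL^C\eps)^\ell\mu(\cA)$. For large $p$
we have $CL^C\eps\leq\delta$. $\qquad\blacksquare$
\bigskip

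{\bf Corollary 4.3.} {\sl For any finite subfamily of $\cD$, the indicators of the events $E_D$ are
stochastically dominated by independent Bernoulli variables $\xi_D$ with means $\delta^{\ell(D)}$.}
\bigskip

{\bf Proof of Corollary 4.3.} List the subfamily as $D_1,D_2,\ldots$, with
$|D_1|\geq|D_2|\geq\ldots$ Suppose that $\cR_{D_i}$ holds. Then each $*$-component of non-open cubes
either lies in $D_i$ or is disjoint from it. A component of the first kind has its hull inside $D_i$,
so this hull is not among $D_1,\ldots,D_{i-1}$. The components of the second kind are determined by
the edges outside $F(D_i)$.

Now let $\cA'$ be an event prescribing which of $E_{D_1},\ldots,E_{D_{i-1}}$ occur. We have shown
that $\cA=\cA'\cap\cR_{D_i}$ satisfies the assumption of Lemma 4.2. Hence
$\mu(E_{D_i}\cap\cA')=\mu(E_{D_i}\cap\cA)\leq\delta^{\ell(D_i)}\mu(\cA')$. Sampling the indicators one
after another gives the required coupling. $\qquad\blacksquare$

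\section{Comparison with the ordinary XY model}

Two steps remain. First we show that an open edge is stronger than an XY edge with a large coupling.
Then we show that cutting the XY model along rare independent surfaces does no more harm than halving
its coupling.
\bigskip

{\bf 5.1. The weight of an open edge.}
\medskip

{\bf Lemma 5.1.} {\sl Let $\beta\geq1$ and $0\leq K\leq L$. Then $f(t)e^{-K\cos t}$ is an absolutely
convergent power series in $\cos t$ with non-negative coefficients. In particular, it belongs to
$\cP$.}
\bigskip

{\bf Proof of Lemma 5.1.} Put $z=\cos t$, and let $a_k(m)$ be the coefficient of $z^k$ in
$(1+z)^me^{-Kz}$. Our function is entire in $z$, and its coefficient of $z^k$ is
\beq \sum_{n\geq1}\frac{\beta^n}{n!}\,2^{-pn}a_k(pn). \label{5.1}\eeq
Fix $k$, and write $m=pn$, $\alpha=m-k$. Call $n$ {\it good} if $\alpha\geq m^{3/4}$, and {\it bad}
otherwise. We check that the good terms are positive and that one of them outweighs all bad terms.

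For $\alpha\geq0$,
$$a_k(m)=\sum_{i=0}^k\binom m{k-i}\frac{(-K)^i}{i!}=\binom mk\prod_{i=1}^k\Big(1-\frac K{\lambda_i}\Big),
\qquad\lambda_i>0.$$
Indeed, the sum is the Laguerre polynomial in $K$ of degree $k$ and index $\alpha$, whose zeros are
positive \cite{Sz}. Comparing the coefficients of $K$ and $K^2$, we find
$$\sum_i\frac1{\lambda_i}=\frac k{\alpha+1},\qquad
\sum_i\frac1{\lambda_i^2}=\frac{k(m+1)}{(\alpha+1)^2(\alpha+2)}.$$
For good $n$ the second sum is at most $2m^{-1/4}\leq2p^{-1/4}$, so $\lambda_i\geq2K$ for all $i$.
Therefore
\beq a_k(m)\geq\binom mk\exp\Big(-\frac{2Kk}{\alpha+1}\Big)>0\qquad\hbox{for good }n. \label{5.2}\eeq

Suppose that there are bad values of $n$. Each of them has $m\leq2k$ and $\alpha\leq2k^{3/4}$. In
particular, $p\leq k+2k^{3/4}$, so $k$ is large and $K\leq\log(2k)$. Cauchy's estimate on the circle
$|z|=\sqrt k$ gives
\beq |a_k(m)|\leq k^{\alpha/2}e^{(K+2)\sqrt k}\qquad\hbox{for bad }n. \label{5.3}\eeq
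Let $j=\lceil k^{4/5}\rceil$, so that $j>2k^{3/4}$. Let $n_*$ be the least integer with
$\alpha_*:=pn_*-k\geq j$. Then $n_*$ is good and exceeds every bad $n$. Also
$$n_*\leq k,\qquad j\leq\alpha_*\leq j+p\leq k+2j.$$

Divide all terms of \eqref{5.1} by $2^{-k}\beta^{n_*}/n_*!$. For bad $n$ we have
$\beta^n\leq\beta^{n_*}$ and $n_*!/n!\leq k^{(\alpha_*-\alpha)/p}$. There are at most $k$ bad terms.
By \eqref{5.3}, the sum of their absolute values becomes at most
$$k^{\alpha_*/p}e^{(K+2)\sqrt k}\sum_{n\;{\rm bad}}\Big(\frac{k^{1/2-1/p}}2\Big)^{\alpha}
\leq k^{2+j/p+k^{3/4}}e^{(K+2)\sqrt k}\leq k^{j/7}.$$
On the other hand, the sequence $2^{-\alpha}\binom{k+\alpha}k$ does not decrease for
$0\leq\alpha\leq k$, and after that it loses at most a factor $2$ at each step. At $\alpha=j$ it is
at least $(k/(2j))^j$. By \eqref{5.2}, the term with $n=n_*$ becomes at least
$$\Big(\frac k{8j}\Big)^je^{-2Kk^{1/5}}\geq k^{j/6}.$$
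Hence the sum \eqref{5.1} is positive. $\qquad\blacksquare$
\bigskip

{\bf 5.2. The XY model with random cuts.} Fix a box $\Delta$ with edge set $\cE_\Delta$, and sites
$x,y\in\Delta$. For $\cE\subseteq\cE_\Delta$ let $\gamma_J(\cE)$ be the expectation of
$\cos(\theta_x-\theta_y)$ for the weight $\exp\big(J\sum_{e\in\cE}\cos\theta_e\big)$ on
$\bbT^\Delta$. It is non-negative and, by Theorem 6.1(i), increases with $\cE$. Given sets
$\Gam_1,\ldots,\Gam_m\subseteq\cE_\Delta$ and $\sigma\in\{0,1\}^m$, put
$$\cE(\sigma)=\cE_\Delta\setminus\bigcup_{i:\;\sigma_i=1}\Gam_i.$$
The scheme of the next proof, a Wells-type inequality followed by a stochastic domination, is taken
from \cite{DG}. The additional ingredient is a polymer expansion, which allows overlapping sets of
unbounded size.
\bigskip

{\bf Lemma 5.2.} {\sl Let $J\geq0$, and let $\xi_1,\ldots,\xi_m$ be independent Bernoulli variables
with means $q_i$. Suppose that
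\beq \sum_{i:\;\Gam_i\ni e}q_i\,e^{(2J+2)|\Gam_i|}\leq\frac12\qquad\forall\;e\in\cE_\Delta.
\label{5.4}\eeq
Then $\bbE\,\gamma_{2J}(\cE(\xi))\geq\gamma_J(\cE_\Delta)$.}
\bigskip

{\bf Proof of Lemma 5.2.} We may discard the empty sets $\Gam_i$, and then all $q_i\leq1/2$. Put
$b_i=2q_ie^{2J|\Gam_i|}$ and $b^\sigma=\prod_{i:\,\sigma_i=1}b_i$. Let $s_e(\sigma)=1$ for
$e\in\cE(\sigma)$ and $s_e(\sigma)=-1$ otherwise. We claim that
\beq \Xi(A):=\sum_\sigma b^\sigma\prod_{e\in A}s_e(\sigma)>0\qquad\forall\;A\subseteq\cE_\Delta.
\label{5.5}\eeq
Join two indices if their sets $\Gam_i$ intersect. A polymer $\Pi$ is a non-empty connected set of
indices, with support $\Gam_\Pi=\bigcup_{i\in\Pi}\Gam_i$. Polymers are compatible if their supports
are disjoint. Splitting $\{i:\sigma_i=1\}$ into components shows that $\Xi(A)$ is the partition
function of compatible polymers with the weights
$$w(\Pi)=(-1)^{|A\cap\Gam_\Pi|}\prod_{i\in\Pi}b_i.$$
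By Theorem 6.3 with $a(\Pi)=|\Gam_\Pi|$, the claim follows once we check that
\beq \sum_{\Pi:\;\Gam_\Pi\ni e}\;\prod_{i\in\Pi}b_ie^{|\Gam_i|}\leq1\qquad\forall\;e\in\cE_\Delta.
\label{5.6}\eeq
Each polymer in this sum has a spanning tree rooted at an index $i$ with $\Gam_i\ni e$. Let $\tau_n$
be the maximum over $e$ of the sum of the same products over all such rooted trees with at most $n$
generations, and $\tau_0=0$. Removing the root $i$ leaves a set of trees whose roots have sets meeting
$\Gam_i$. Hence
$$\tau_{n+1}\leq\max_e\sum_{i:\;\Gam_i\ni e}b_i\,e^{|\Gam_i|}\,e^{\tau_n|\Gam_i|}.$$
By \eqref{5.4} and induction, $\tau_n\leq1$ for all $n$. This proves \eqref{5.6} and \eqref{5.5}.

Next, write
$$\sum_\sigma b^\sigma\exp\Big(2J\sum_{e\in\cE(\sigma)}\cos\theta_e\Big)
=\exp\Big(J\sum_{e\in\cE_\Delta}\cos\theta_e\Big)\,\Psi(\theta),$$
where
$$\Psi(\theta)=\sum_\sigma b^\sigma\prod_{e\in\cE_\Delta}e^{Js_e(\sigma)\cos\theta_e}
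=\sum_{A\subseteq\cE_\Delta}\Xi(A)\prod_{e\in A}\sinh(J\cos\theta_e)
\prod_{e\in\cE_\Delta\setminus A}\cosh(J\cos\theta_e).$$
By \eqref{5.5}, $\Psi\in\cP$. Theorem 6.1(i) therefore gives
\beq \gamma_J(\cE_\Delta)\leq\sum_\sigma\rho(\sigma)\,\gamma_{2J}(\cE(\sigma)). \label{5.7}\eeq
Here $\rho(\sigma)$ is the probability distribution proportional to $b^\sigma Z(\sigma)$, and
$Z(\sigma)$ is the XY partition function with coupling $2J$ on $\cE(\sigma)$.

Changing $\sigma_i$ from $0$ to $1$ multiplies $Z(\sigma)$ by at least $e^{-2J|\Gam_i|}$. So, under
$\rho$, the odds of $\sigma_i=1$ given all other coordinates are at least $2q_i\geq q_i/(1-q_i)$. Thus
$\rho$ stochastically dominates the law of $\xi$. As $\gamma_{2J}(\cE(\sigma))$ decreases with
$\sigma$, the right side of \eqref{5.7} is at most $\bbE\,\gamma_{2J}(\cE(\xi))$.
$\qquad\blacksquare$
\bigskip

{\bf 5.3. Proof of Assertion (II) of Theorem 1.1.} It suffices to treat $\mu=\mu^0_\beta$ with
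$\beta_c<\beta\leq L$. Indeed, larger $\beta$ and the wired measures then follow by monotonicity, and
$\mu^1_{\beta_c}$ follows by \eqref{1.3}.

For $D\in\cD$ let $\Gam(D)$ be the set of edges with exactly one end in $U(D)$. This end is a vertex
of the shell, so $|\Gam(D)|\leq C\ell(D)$. By \eqref{2.8}, for every edge $e$,
\beq \sum_{D:\;\Gam(D)\ni e}\delta^{\ell(D)}e^{(2J+2)|\Gam(D)|}\leq
\sum_{n\geq1}\big(C\delta e^{CJ}\big)^n\leq\frac12, \label{5.8}\eeq
provided that $J=cL$ with $c$ small enough. We fix such a $J$, with $2J\leq L$.

Fix a box $\Delta\ni x,y$, and let $\cE^\omega$ be the set of open edges in $\Delta$. Take
$\Lam\supseteq\Delta$ and condition $\mu^0_{\Lam,\beta}$ on $\omega$. By Lemma 5.1 with $K=2J$, the
density of the angles is $\exp\big(2J\sum_{e\in\cE^\omega}\cos\theta_e\big)$ times a function from
$\cP$. By Theorem 6.1(i), the conditional expectation of $\cos(\theta_x-\theta_y)$ is at least
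$\gamma_{2J}(\cE^\omega)$. Averaging and letting $\Lam\nearrow\bbZ^d$, we get
\beq G_\mu(x,y)\geq\mu\big(\gamma_{2J}(\cE^\omega)\big). \label{5.9}\eeq

Given $n$, consider the finite family of $D\in\cD$ with $U(D)\cap\Delta\neq\varnothing$ and
$\ell(D)\leq n$. By \eqref{4.6} and \eqref{2.8}, it contains all droplets $D$ with
$U(D)\cap\Delta\neq\varnothing$, except on an event whose probability $r_n$ tends to $0$ as
$n\to\infty$. Split the family into $\cD'$ and $\cD''$, where $\cD'$ consists of those $D$ for which
$U(D)$ contains both $x$ and $y$. Use the sets $\Gam(D)\cap\cE_\Delta$, $D\in\cD''$, as the sets
$\Gam_i$ of sub-Section 5.2, and let $\sigma_D$ be the indicator of $E_D$. Outside the exceptional
event,
\beq \gamma_{2J}(\cE^\omega)\geq\gamma_{2J}(\cE(\sigma))\prod_{D\in\cD'}(1-\sigma_D). \label{5.10}\eeq
To see this, assume that no $D\in\cD'$ is a droplet. If a droplet $D\in\cD''$ has one of the sites
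$x,y$ in $U(D)$, then $\cE(\sigma)$ does not connect them, and the right side vanishes. Otherwise the
component of $x$ in $\cE(\sigma)$ avoids $U(D)$ for all droplets $D$. By \eqref{4.1} all its edges are
open. Since $\gamma_{2J}(\cE(\sigma))$ depends only on this component, \eqref{5.10} follows by
monotonicity.

The right side of \eqref{5.10} decreases with $\sigma$ and lies in $[0,1]$. Apply Corollary 4.3, and
then Lemma 5.2, whose assumption is \eqref{5.8}:
$$G_\mu(x,y)+r_n\geq\bbE\,\gamma_{2J}(\cE(\xi))\prod_{D\in\cD'}\big(1-\delta^{\ell(D)}\big)
\geq(1-C\delta)\,\gamma_J(\cE_\Delta).$$
The product over $\cD'$ was estimated by \eqref{2.8}. Letting $n\to\infty$ and then
$\Delta\nearrow\bbZ^d$ gives \eqref{1.6}. Decreasing $c$ only weakens \eqref{1.5}--\eqref{1.7}, so one
constant serves for all three assertions. $\qquad\blacksquare$
\bigskip

{\bf 5.4. Proof of Theorem 1.2.} Assertion (I) follows from \eqref{1.5}, \eqref{1.6} and Theorem
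6.4(i), because $J=c\log p\to\infty$.

For (II), note that for $\beta<\beta_c$ the measure $\mu^1_\beta=\mu^0_\beta$ is rotation-invariant,
so its magnetization vanishes. Now take a box $\Lam\ni0$ and a distant site $x$. In the wired
distribution on $\Lam\cup(\Lam+x)$ the two boxes are independent, and $\sin\theta_0$ has mean zero. By
monotonicity in the volume,
$$\big(\mu^1_{\Lam,\beta_c}(\cos\theta_0)\big)^2\geq G_{\mu^1_{\beta_c}}(0,x)\geq(1-p^{-c})\,g_J(0,x).$$
Also $\mu^1_{\Lam,\beta_c}(\cos\theta_0)\geq0$. Use Theorem 6.4(ii) and let $\Lam\nearrow\bbZ^d$.
$\qquad\blacksquare$

\section{Appendix: results quoted from the literature}

The first part of the following theorem is from \cite{Gi}. The second part is the inequality of
\cite{MMP}, applied to the phases produced by a boundary condition.
\bigskip

{\bf Theorem 6.1.} {\sl {\rm (i)} Let $\Phi_0,\Phi,\Psi\in\cP$, and let $\langle\,\cdot\,\rangle$ be
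the expectation for the density proportional to $e^{\Phi_0}$. Then
$\langle\Phi\Psi\rangle\geq\langle\Phi\rangle\langle\Psi\rangle$.

{\rm (ii)} For the model \eqref{1.1} in a finite set $\Lam\ni x,y$ with arbitrary angles outside
$\Lam$, the expectation of $\cos(\theta_x-\theta_y)$ is bounded in absolute value by its expectation
under $\mu^1_{\Lam,\beta}$. Hence $|G_\mu|\leq G_{\mu^1_\beta}$ for every Gibbs measure $\mu$ at
$\beta$.}
\bigskip

Next comes the chessboard estimate of \cite{FILS}; see \cite[Section 5]{Bi}. Let $\mu_N$ be a
shift-invariant probability measure on the torus $(\bbZ/N\bbZ)^d$, $N$ even, which is reflection
positive for all coordinate hyperplanes through sites. For an event $\cA$ depending on the variables
of one cube, let $\cA_Q$ be its image in the cube $Q$ under these reflections. Put
$\zeta_N(\cA)=\mu_N\big(\bigcap_Q\cA_Q\big)^{1/N^d}$, the intersection being over all cubes.
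\bigskip

{\bf Theorem 6.2.} {\sl For every set $\cQ$ of cubes,
$\mu_N\big(\bigcap_{Q\in\cQ}\cA_Q\big)\leq\zeta_N(\cA)^{|\cQ|}$. Moreover,
$\zeta_N(\cA\cup\cA')\leq\zeta_N(\cA)+\zeta_N(\cA')$.}
\bigskip

Now consider a finite set of polymers with real weights $w(\Pi)$ and a symmetric incompatibility
relation $\not\sim$, such that $\Pi\not\sim\Pi$. Let $\Xi$ be the sum of $\prod w(\Pi)$ over all sets
of pairwise compatible polymers.
\bigskip

{\bf Theorem 6.3.} {\sl Suppose that a function $a\geq0$ satisfies
$\sum_{\Pi'\not\sim\Pi}|w(\Pi')|e^{a(\Pi')}\leq a(\Pi)$ for all $\Pi$. Then $\Xi>0$.}
\bigskip

It is shown in \cite{KP} that $\Xi\neq0$. The sign follows by applying this to the weights $tw$,
$0\leq t\leq1$.

The last theorem concerns the ordinary XY model. Part (i) is from \cite{FS}; for $d=2$ the free and
wired states of that model coincide \cite{MMP}. Part (ii) goes back to \cite{FSS}; for the pointwise
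bound with free boundary conditions see \cite{GS}.
\bigskip

{\bf Theorem 6.4.} {\sl {\rm (i)} For $d=2$ and large $J$ we have
$g_J(x,y)\geq c(J)(1+|x-y|)^{-\eta(J)}$, where $c(J)>0$, and $\eta(J)\to0$ as $J\to\infty$.

{\rm (ii)} For $d\geq3$, $\;\inf_{x,y}g_J(x,y)\to1$ as $J\to\infty$.}

\end{document}
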